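\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\emph{\underline{#1}}\,: }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mresult}[theorem]{Main Result}

\begin{document}
\title{Uniqueness and nonuniqueness for nonlinear eigenvalue problems with unimodal convolution kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which nonlinearities $f$ the localized solutions of $\sigma u=a*f(u)$ on $\R^d$ are unique for every strictly radially decreasing kernel $a$. Herrmann and Matthies proved this for $d=1$ and bilinear $f$ under a shape constraint, and conjectured it for superlinear $f$. We prove existence and uniqueness in every dimension, without shape constraint, for all $f$ that are linear below a threshold and concave, with no smaller slope, above it. The conjecture fails for every convex $f$ that is not bilinear, and so does its analogue for $d\geq2$ if $f'(0)=0$ or $d=2$. For $d=1$ we give a necessary and sufficient condition on $f$.
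\end{abstract}

\noindent Keywords: \emph{nonlinear eigenvalue problems, nonlocal solitary waves, uniqueness, two-scale kernels}\\
MSC (2020): 45G10, 45M20, 47J10

\tableofcontents

\section{Introduction}

Traveling waves in Hamiltonian lattices, stationary peaks in aggregation models, and bumps in neural fields all lead to the equation
\begin{equation}\label{EV}
\sigma\,u=a*f(u)
\end{equation}
for an eigenvalue $\sigma$ and a profile $u$. Solutions can be constructed for large classes of kernels $a$ and nonlinearities $f$, see for instance \cite{HM20}. Their uniqueness is much less understood.

Herrmann and Matthies \cite{HM} studied \eqref{EV} on the line for the bilinear function
\begin{equation}\label{bil}
f(r)=\zeta r+\eta\,(r-\theta)_+\,,\qquad \zeta\geq0\,,\quad\eta,\theta>0\,.
\end{equation}
For any normalized, even, and strictly unimodal kernel and any $\zeta<\sigma<\zeta+\eta$, they found exactly one nontrivial solution that is nonnegative, even, unimodal, and square-integrable. They conjectured that uniqueness persists for general superlinear $f$, and named trilinear functions as the next case to consider. In this paper we settle the solitary case of their conjecture and extend their theorem to a larger class of nonlinearities and to all dimensions.

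\paragraph{Related work}
For $\zeta=0$, the density $f(u)$ is a steady state of an aggregation-diffusion equation, and \eqref{bil} corresponds to quadratic diffusion. This case was treated for smooth kernels by Krein-Rutman arguments in \cite{BDF} for $d=1$ and in \cite{Kaib} for $d\geq2$. Power laws with Riesz kernels are studied in \cite{CGHMV}, and the radial symmetry of steady states is proven in \cite{CHVY}.

The work closest to ours is that of Delgadino, Yan, and Yao \cite{DYY}. They show that steady states \emph{of prescribed mass} are unique for general attractive kernels if the diffusion exponent is at least $2$, or if the entropy density has a convex derivative. They also give counterexamples for exponents between $1$ and $2$. In \eqref{EV}, however, the mass is unknown and its Lagrange multiplier is prescribed. Their theorem therefore does not exclude several solutions with different masses, and their counterexamples do not provide two solutions with the same multiplier.

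\paragraph{Assumptions and results}
We identify radial functions with their profiles, and \emph{decreasing} is meant in the weak sense unless stated otherwise.

\begin{assumption}[kernel and nonlinearity]\label{Ass}
The kernel $a:\R^d\to(0,\infty)$ is \emph{admissible}, that is, continuous, radial, strictly decreasing in $|x|$, and of integral one. The nonlinearity has the form
\[
f(r)=\zeta r+h(r)\,,\qquad r\geq0\,,
\]
where $\zeta\geq0$, and $h\not\equiv0$ is continuous and nondecreasing with $h(r)=o(r)$ as $r\to0$.
\end{assumption}

This includes all nonlinear, convex, and nondecreasing $f$ with $f(0)=0$. We set
\[
H(r):=\int_0^rh(s)\dd s\,,\quad S:=\sqrt{2H}\,,\quad
\theta:=\max\{r:h(r)=0\}\,,\quad \Lambda:=\sup_{r>0}\frac{2H(r)}{r^2}\in(0,\infty]\,,
\]
and denote by $r_*$ the smallest point at which the supremum is attained, with $r_*=\infty$ if there is none. A central role is played by the condition
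\begin{equation}\label{C}
S\ \text{ is concave on }(\theta,r_*)\,.\tag{C}
\end{equation}
It holds if $h$ is concave on $[\theta,\infty)$, because then $h^2=2\int_\theta^rhh'\geq2Hh'$ and $S''=(2Hh'-h^2)/S^3$.

A \emph{localized solution} is a continuous solution $u\geq0$, $u\not\equiv0$, that vanishes at infinity. We say that $f$ has the \emph{uniqueness property in dimension $d$} if \eqref{EV} has at most one localized solution up to translation, for every admissible kernel on $\R^d$ and every $\sigma>\zeta$.

\begin{mresult}[uniqueness, nonuniqueness, and existence]\label{Main}
Let Assumption \ref{Ass} hold.
\begin{enumerate}
\item If $h$ is concave on $[\theta,\infty)$, then $f$ has the uniqueness property in every dimension.
\item Let $f$ be convex, and let $\zeta=0$ or $d\leq2$. Then $f$ has the uniqueness property in dimension $d$ if and only if it is of the form \eqref{bil}. The counterexamples can be chosen with smooth kernels.
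\item The function $f$ has the uniqueness property in dimension one if and only if \eqref{C} holds.
\item Let $d\geq1$ and $\sigma>\zeta$. Every localized solution is integrable and, after a translation, radial and strictly decreasing. Under condition \eqref{C}, a localized solution exists if and only if $\sigma<\zeta+\Lambda$.
\end{enumerate}
\end{mresult}

For \eqref{bil} we have $\Lambda=\eta$, and $L^2$-solutions are continuous and vanish at infinity. Parts 1 and 4 thus contain the existence and uniqueness theorem of \cite{HM}, and they also rule out multi-bump solutions. Part 2 disproves the conjecture, for instance for $r^p$ with $p>1$, for $r+r^2$, and for $e^r-1$. It also decides the trilinear case: if $\zeta=0$ or $d\leq2$, a function with slopes $\zeta$, $\zeta+\eta_1$, $\zeta+\eta_2$, where $\eta_1>0$ and $\eta_2\geq0$, has the uniqueness property precisely when $\eta_2\leq\eta_1$.

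Condition \eqref{C} is strictly weaker than the concavity of $h$. An example is the function with slopes $1,0,\frac13$ on $(\theta,\theta+1)$, $(\theta+1,\theta+2)$, $(\theta+2,\infty)$, where $\theta>0$. We do not know the exact criterion for $d\geq2$, nor whether part 2 holds for $d\geq3$ and $\zeta>0$. Periodic solutions and eigenvalues $\sigma\leq\zeta$ are not considered.

\paragraph{Proof strategy and plan of the paper}
In \S\ref{sec:ex} we remove the linear part of $f$ as in \cite{HM} and prove part 4. Uniqueness is the subject of \S\ref{sec:uni}. For $d\geq2$, the interpolation curve of \cite{DYY} shows that each solution minimizes an energy among the densities of equal mass. We then prove that the energy can always be lowered both by adding and by removing mass. Two solutions of different masses would produce a third one for which this is impossible. For $d=1$ we replace \eqref{EV} by a first integral. It is order preserving, and \eqref{C} makes it sublinear in the sense of Krasnosel'skii \cite{Kra}. The counterexamples in \S\ref{sec:non} use kernels with two separated length scales, an idea that also underlies those in \cite{DYY}.

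\section{Shape and existence of localized solutions}\label{sec:ex}

We write $\chi_s$ for the indicator function of the centered ball $B_s$, with $\chi_s=0$ for $s\leq0$. For $\sigma>\zeta$, the Neumann series in $L^\infty$ shows that \eqref{EV} is equivalent to
\begin{equation}\label{EVk}
u=k*\rho\,,\qquad\rho=h(u)\,,
\end{equation}
where
\begin{equation}\label{defk}
k:=\sum_{n\geq1}\zeta^{n-1}\sigma^{-n}a^{*n}\,,\qquad K:=\int k=\frac1{\sigma-\zeta}\,.
\end{equation}
Convolutions of radially decreasing functions are radially decreasing, so $k/K$ is admissible. The inequality $\sigma<\zeta+\Lambda$ now reads $K\Lambda>1$. In \S\ref{sec:ex} and \S\ref{sec:uni}, $k$ may be any positive multiple of an admissible kernel. Its marginal $\bar k(x_1):=\int k(x_1,x')\dd x'$ is a kernel of the same kind on $\R$. The derivative $\partial_1k$ is an odd measure of total variation $2\bar k(0)$, so localized solutions are $C^1$ with bounded gradient.

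\paragraph{Symmetry}
The following proof is an infinitesimal form of the continuous Steiner symmetrization used in \cite{CHVY}.

\begin{proposition}[shape of solutions]\label{Shape}
Every localized solution of \eqref{EVk} is integrable and, after a translation, radial and strictly decreasing.
\end{proposition}
\begin{proof}
For $0<\eps<1/K$ we have $\rho\leq\eps u+C\chi_L$ with suitable $C$ and $L$. Iterating the inequality $u\leq\eps k*u+Ck*\chi_L$ gives $u,\rho\in L^1$.

For $\beta>0$ and $x'\in\R^{d-1}$, the set $\{\rho(\cdot,x')>\beta\}$ is a disjoint union of bounded open intervals, and $u(\cdot,x')$ takes the same value at both ends of each of them. Fix $s\in\R$. In the layer-cake formula for $\rho$, let $\rho_+$ collect the intervals with midpoint larger than $s$, and $\rho_-$ the others. Then $\int\rho_+\partial_1u=0$. We also have $\int\rho_+(\partial_1k*\rho_+)=0$ since $\partial_1k$ is odd, and hence
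\[
\int\rho_+\,(\partial_1k*\rho_-)=0\,.
\]
By Fubini's theorem, the left side is a superposition of terms $w(\sup I)-w(\inf I)$. Here $I$ and $J$ are intervals belonging to $\rho_+(\cdot,x')$ and $\rho_-(\cdot,y')$, and $w=k(\cdot,x'-y')*1_J$. The function $w$ decreases strictly with the distance from the midpoint of $J$, so each term is negative. Thus $\rho_+=0$ or $\rho_-=0$ for every $s$, and almost all intervals have the same midpoint.

We conclude that $\rho$ is symmetric and decreasing about a hyperplane orthogonal to $e_1$, and likewise for every other direction. All these hyperplanes contain the barycenter of a fixed nonempty superlevel set, so $\rho$ is radially decreasing about this point. Finally, $u$ is a superposition of the strictly decreasing functions $k*\chi_s$.
\end{proof}

Unless stated otherwise, solutions are from now on centered at the origin.

\paragraph{Two identities}
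We put $g(\beta):=\sup\{r:h(r)\leq\beta\}$ and $G(\beta):=\int_0^\beta g$. Young's inequality states that
\begin{equation}\label{Young}
G(\beta)+H(r)\geq\beta r\,,\qquad\text{with equality if and only if }\beta=h(r)\,.
\end{equation}
In particular, $2G(\beta)\geq\beta^2/\Lambda$. Let $A(r,s):=(k*\chi_s)(r)$. Comparing $B_s$ with the half-space $\{y_1<s\}$ we find
\begin{equation}\label{half}
A(r,s)<\int_{r-s}^\infty\bar k\,,\qquad A(r,s)+A(s,r)<K\,,
\end{equation}
and in both inequalities the difference of the two sides tends to zero as $\min\{r,s\}\to\infty$.

\begin{lemma}[layer inequality]\label{Layer}
Let $u$ be a localized solution and $X(\beta)$ the radius of $\{\rho>\beta\}$. For $0<\gamma\leq\rho(0)$, let $Y(\gamma)$ be the mean value of $A(X(\beta),X(\beta'))+A(X(\beta'),X(\beta))$ over $(0,\gamma)^2$. Then
\[
2G(\gamma)\geq\gamma^2\,Y(\gamma)\,,\qquad\text{with equality if and only if }\gamma=\rho(0)\,.
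\]
In particular, $1/\Lambda\leq Y(\rho(0))<K$.
\end{lemma}
\begin{proof}
We have $g(\beta)=u(X(\beta))=\int_0^{\rho(0)}A(X(\beta),X(\beta'))\dd\beta'$ with $A>0$. Integrate over $(0,\gamma)$ and use \eqref{half}.
\end{proof}

For $d=1$ we write $k(x)=\nu((|x|,\infty))$, where $\nu$ is a finite measure on $(0,\infty)$ that charges every open interval, and define
\[
\cB[\phi,\psi](x):=\int_0^\infty\!\!\int_{x-s}^x\phi(y)\,\psi(y+s)\dd y\dd\nu(s)\,.
\]
This form is order preserving on nonnegative functions and satisfies $\cB[1,\phi]+\cB[\phi,1]=k*\phi$. The next lemma is a spatial Hamiltonian identity of the type studied in \cite{BS}.

\begin{lemma}[first integral]\label{First}
Let $d=1$, and let $u\geq0$ be a bounded continuous solution of \eqref{EVk} with $\rho(+\infty)=0$. Then $H(u)=\cB[\rho,\rho]$.
\end{lemma}
\begin{proof}
Since $u'(x)=\int(\rho(x+s)-\rho(x-s))\dd\nu(s)$, both sides have the derivative $\rho u'$. Both vanish at $+\infty$.
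\end{proof}

\paragraph{Existence}
Condition \eqref{C} implies $\Lambda<\infty$. It also implies $\theta>0$, since otherwise $S(r)/r$ would be positive and decreasing on $(0,r_*)$ with limit $0$ at $r=0$. Moreover, $S'(r)\to\sqrt\Lambda$ as $r\nearrow r_*$, whether or not $r_*$ is finite. Hence
\begin{equation}\label{slope}
S'(r)\geq\sqrt\Lambda\,,\qquad h(r)=S(r)S'(r)\geq\Lambda\,(r-\theta)\qquad\text{for }\theta<r<r_*\,.
\end{equation}

\begin{proposition}[existence]\label{Exist}
Under condition \eqref{C}, equation \eqref{EVk} has a localized solution if and only if $K\Lambda>1$.
\end{proposition}
\begin{proof}
Necessity is part of Lemma \ref{Layer}. Let $K\Lambda>1$, and consider centered localized solutions of
\begin{equation}\label{aux}
\lambda u=k*h(u)\,,\qquad u(\xi)=\theta\,,
\end{equation}
with parameters $\lambda,\xi>0$.

\step{Small $\xi$} We have $u(0)\leq\theta k(0)/k(2\xi)$ and $\lambda\theta\leq k(0)|B_\xi|\,h(u(0))$. So there is $\xi_->0$ such that $\xi=\xi_-$ implies $\lambda<1$.

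\step{Large $\xi$} We claim that there is $\xi_+>\xi_-$ such that $\xi=\xi_+$ implies $\lambda>1$. Otherwise there are solutions $u_n$ with $\xi_n\to\infty$ and $\lambda_n\leq1$. Choose $r_1\in(\theta,r_*)$ with $2KH(r_1)>r_1^2$. Then $\gamma:=h(r_1)$ satisfies
\[
2G(\gamma)=2\gamma r_1-2H(r_1)<2\gamma r_1-r_1^2/K\leq K\gamma^2\,.
\]
By Lemma \ref{Layer} for the kernel $k/\lambda_n$ and the remark after \eqref{half}, there is $L$ such that $\rho_n(L)<\gamma$ for all $n$. Hence $u_n<r_1$ outside $B_L$, and $\int_{B_L}\rho_n\leq r_1/k(2L)$.

The layers of $\rho_n$ below the level $\rho_n(\xi_n-1)$ have radii in $[\xi_n-1,\xi_n]$. For large $n$, the same remark gives
\[
\lambda_n\big(u_n(\xi_n-1)-\theta\big)\geq\tfrac12\bar k(1)\,\rho_n(\xi_n-1)\,,
\]
so $\lambda_n\geq\frac12\bar k(1)\Lambda$ by \eqref{slope}. Along a subsequence we thus have $\lambda_n\to\lambda\in(0,1]$, and by the Arzel\`a-Ascoli theorem $u_n(x+\xi_ne_1)\to V(x_1)$ locally uniformly. The limit is decreasing and satisfies $V\leq r_1$, $V(0)=\theta$, and $\lambda V=\bar k*h(V)$. For $m:=V(-\infty)$, this equation and Lemma \ref{First} give
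\[
\lambda m=Kh(m)\,,\qquad2\lambda H(m)=Kh(m)^2\,.
\]
Therefore $m>\theta$ and $\lambda=KS'(m)^2\geq K\Lambda>1$, a contradiction.

\step{Fixed point argument} The quotient $(A(\xi/2,s)-A(\xi,s))/|B_s|$ extends to a positive continuous function on the compact set $\xi_-\leq\xi\leq\xi_+$, $0\leq s\leq\xi$. So there are $c,C>0$ with the following property. If $\xi\in[\xi_-,\xi_+]$ and $0\leq\rho\not\equiv0$ is bounded, radially decreasing, and supported in $\overline{B_\xi}$, then
\[
\lambda:=(k*\rho)(\xi)/\theta\,,\qquad w:=\lambda^{-1}k*\rho
\]
satisfy $w(0)\leq C$ and $w(\xi/2)\geq\theta+c$. Let $\mathcal K$ be the closed convex set of continuous decreasing functions $v:[0,1]\to[\theta,C]$ with $v(1)=\theta$ and $v(\frac12)\geq\theta+c$. Given $(v,\xi)\in\mathcal K\times[\xi_-,\xi_+]$, we take $\rho(x)=h(v(|x|/\xi))$ on $B_\xi$ and map
\[
(v,\xi)\mapsto\big(w(\xi\,\cdot),\ \Pi(\xi+1-\lambda)\big)\,,
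\]
where $\Pi$ projects onto $[\xi_-,\xi_+]$. This map is continuous, and it is compact because $k$ is uniformly continuous. Schauder's theorem provides a fixed point, and the corresponding $w$ solves \eqref{aux}. If $\lambda>1$ then $\xi=\xi_-$, and if $\lambda<1$ then $\xi=\xi_+$. Both cases have been excluded, so $\lambda=1$.
\end{proof}

\section{Uniqueness for arbitrary kernels}\label{sec:uni}

\paragraph{Several space dimensions}
We work with the energy
\[
\cE(\rho):=\int G(\rho)\dd x-\tfrac12\langle\rho,k*\rho\rangle\,.
\]
For $z>0$, let $\pi_z$ be the uniform probability density on the centered ball of volume $1/z$. For $d\geq2$ and $n=0,1,2$, let $\kappa_n(r,s)$ be the mean value of $k(re-se')P_n(e\cdot e')$ over all pairs of unit vectors $e,e'$, where
\[
P_0(t)=1\,,\qquad P_1(t)=t\,,\qquad P_2(t)=\frac{d\,t^2-1}{d-1}\,.
\]
Clearly $\kappa_1<\kappa_0$, and the divergence theorem gives
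\begin{equation}\label{dA}
\partial_rA(r,s)=-|\partial B_s|\,\kappa_1(r,s)\,.
\end{equation}
The following concavity property was discovered in \cite{DYY}. We give a short proof by spherical harmonics, which requires no smoothness of $k$.

\begin{lemma}[interaction of two layers]\label{Concave}
For $d\geq2$, the function $\Phi(z,z'):=\langle\pi_z,k*\pi_{z'}\rangle$ is strictly concave on $(0,\infty)^2$.
\end{lemma}
\begin{proof}
Let $r$ and $s$ be the radii belonging to $z$ and $z'$, and let $\varsigma_r$ be the uniform probability measure on $\partial B_r$. For radial $w\in C^1$ we have
\[
z\,\partial_z\langle\pi_z,w\rangle=\langle\pi_z-\varsigma_r,w\rangle\,,\qquad z^2\partial_z^2\langle\pi_z,w\rangle=\tfrac rd\,w'(r)\,.
\]
Together with \eqref{dA} this yields
\[
z^2\Phi_{zz}=-\tfrac rs\kappa_1\,,\qquad z'^2\Phi_{z'z'}=-\tfrac sr\kappa_1\,,\qquad zz'\Phi_{zz'}=\big\langle\pi_z-\varsigma_r,\,k*(\pi_{z'}-\varsigma_s)\big\rangle\,.
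\]
Set $j_n(t):=\Gamma(\frac d2)(2/t)^{d/2-1}J_{d/2-1+n}(t)$. For a spherical harmonic $Z$ of degree $n$, the Fourier transform of $Z\varsigma_r$ is $(-i)^nZ(\omega/|\omega|)\,j_n(r|\omega|)$, see \cite[Chapter IV]{SW}. That of $\pi_z$ is $d\,j_1(t)/t=j_0(t)+j_2(t)$ with $t=r|\omega|$, so that of $\pi_z-\varsigma_r$ is $j_2(r|\omega|)$. Let $Z$ be real, of degree two, and of mean square one. The formulas of Plancherel and Funk-Hecke give
\[
zz'\Phi_{zz'}=\big\langle Z\varsigma_r,\,k*(Z\varsigma_s)\big\rangle=\kappa_2\,,
\]
first for radial Schwartz functions $k$ and then, by locally uniform approximation, for our kernel.

It remains to show $|\kappa_2|<\kappa_1$. The variable $t=e\cdot e'$ has a density proportional to $(1-t^2)^{(d-3)/2}$, and $k(re-se')=\varphi(t)$ with $\varphi$ strictly increasing. Integration by parts gives
\[
\kappa_n=C_d\int_{-1}^1t^{n-1}(1-t^2)^{(d-1)/2}\dd\varphi(t)\qquad\text{for }n=1,2\,,
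\]
with the same constant $C_d>0$. Hence the Hessian of $\Phi$ is negative definite.
\end{proof}

\begin{proposition}[uniqueness for $d\geq2$]\label{UniD}
Let $d\geq2$ and let $h$ be concave on $[\theta,\infty)$. Then \eqref{EVk} has at most one centered localized solution.
\end{proposition}
\begin{proof}
\step{Setting} Let $\rho_1$ and $\rho_2$ belong to two solutions and have masses $M_1\leq M_2$. Recall that $\theta>0$. Put $\bar\rho:=h(k(0)M_2)$, choose $L$ with $\theta|B_L|>KM_2$, and define
\[
\cR:=\Big\{\rho\text{ radially decreasing}:\ 0\leq\rho\leq\bar\rho\,\chi_L\,,\ M_1\leq{\textstyle\int}\rho\leq M_2\Big\}\,.
\]
This set is convex and compact in $L^1$, and $\cE$ is continuous on it. For $\rho\in\cR$, the function $k*\rho$ is radially decreasing, bounded by $k(0)M_2$, and has integral at most $KM_2$. So $h(k*\rho)$ is bounded by $\bar\rho$ and compactly supported in $B_L$. In particular, $\rho_1,\rho_2\in\cR$.

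\step{Minimality at fixed mass} Following \cite{DYY}, we associate with $\rho\in\cR$ of mass $M$ the convex function $\beta$ on $(0,M)$ defined by $\int\min\{\rho,\beta(s)\}=s$. Its derivative is $z(s)=1/|\{\rho>\beta(s)\}|$. The layer-cake formula gives $\rho=\int_0^M\pi_{z(s)}\dd s$ and
\[
\cE(\rho)=\int_0^Mg\Big(\int_0^sz\Big)\dd s-\frac12\int_0^M\!\!\int_0^M\Phi\big(z(s),z(s')\big)\dd s\dd s'\,.
\]
In this way the elements of $\cR$ with mass $M$ correspond to the nondecreasing functions $z\geq1/|B_L|$ with $\int_0^Mz\leq\bar\rho$. These form a convex set. Since $g$ is convex, Lemma \ref{Concave} shows that $\cE$ is strictly convex in $z$.

Let $\rho^0$ belong to a solution, let $\rho^1\neq\rho^0$ have the same mass, and let $\rho^t$ correspond to $(1-t)z^0+tz^1$. From $\|\pi_z-\pi_{z'}\|_1=2|z-z'|/\max\{z,z'\}$ we get $\|\rho^t-\rho^0\|_1\leq4t\bar\rho|B_L|$. Moreover, \eqref{Young} gives $G(\rho^t)-G(\rho^0)\geq(k*\rho^0)(\rho^t-\rho^0)$, and therefore
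\[
\cE(\rho^t)-\cE(\rho^0)\geq-\tfrac12k(0)\,\|\rho^t-\rho^0\|_1^2\geq-Ct^2\,.
\]
Strict convexity now implies $\cE(\rho^1)>\cE(\rho^0)$. This settles the case $M_1=M_2$.

\step{Instability under changes of mass} Let $\rho$ belong to any localized solution $u$. We shift the radii of all layers by setting $\rho_\eps:=\int_0^{\rho(0)}\chi_{X(\beta)+\eps}\dd\beta$. Because $g(\beta)=u(X(\beta))$, we have
\[
\cE(\rho_\eps)-\cE(\rho)=\int_0^{\rho(0)}\!\!\int\big(u(X)-u(x)\big)\big(\chi_{X+\eps}-\chi_X\big)(x)\dd x\dd\beta-\tfrac12\big\langle\rho_\eps-\rho,\,k*(\rho_\eps-\rho)\big\rangle\,.
\]
Since $u\in C^1$ and $k$ is continuous, \eqref{dA} and dominated convergence yield
\[
\lim_{\eps\to0}\frac{\cE(\rho_\eps)-\cE(\rho)}{\eps^2}=\frac12\iint|\partial B_X|\,|\partial B_{X'}|\,(\kappa_1-\kappa_0)(X,X')\dd\beta\dd\beta'<0\,,
\]
where $X=X(\beta)$ and $X'=X(\beta')$. Small $\eps$ of either sign thus lowers the energy, while the mass changes with the sign of $\eps$ and the maximum does not increase.

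\step{Conclusion} Suppose that $M_1<M_2$, and let $\rho$ minimize $\cE$ on $\cR$. The last step gives $\cE(\rho)<\cE(\rho_i)$ for $i=1,2$, so the second step implies $M_1<\int\rho<M_2$. Put $u:=k*\rho$ and $\hat\rho:=h(u)$. For small $t>0$ we have $\rho+t(\hat\rho-\rho)\in\cR$, and the convexity of $G$ gives
\[
0\leq\cE\big(\rho+t(\hat\rho-\rho)\big)-\cE(\rho)\leq t\int\big(G(\hat\rho)-u\hat\rho-G(\rho)+u\rho\big)\dd x+O(t^2)\,.
\]
By \eqref{Young} this forces $\rho=\hat\rho$, so $u$ is a localized solution. But then $\rho_\eps\in\cR$ has a smaller energy for small $\eps\neq0$, a contradiction.
\end{proof}

\paragraph{One space dimension}
We first show that the values of $h$ beyond $r_*$ are irrelevant.

\begin{lemma}[amplitude bound]\label{Amp}
For $d=1$, every localized solution satisfies $u<r_*$.
\end{lemma}
\begin{proof}
Suppose that $m:=u(0)\geq r_*$. Then $\gamma:=h(r_*)=\Lambda r_*$ satisfies $\gamma\leq\rho(0)$ and $2G(\gamma)=\gamma^2/\Lambda$. The function $Y$ is decreasing because $A(r,s)+A(s,r)=2\int_0^{r+s}k$. Lemma \ref{Layer} gives $1/\Lambda\geq Y(\gamma)\geq Y(\rho(0))\geq1/\Lambda$, and its equality case gives $\gamma=\rho(0)$. So $h=\gamma$ on $[r_*,m]$, and $2H(m)=\gamma(2m-r_*)\geq\gamma m$. On the other hand, Lemma \ref{First} yields
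\[
2H(m)=2\cB[\rho,\rho](0)<\gamma\,\big(\cB[1,\rho]+\cB[\rho,1]\big)(0)=\gamma m\,.\qedhere
\]
\end{proof}

\begin{proposition}[uniqueness for $d=1$]\label{Uni1}
Let $d=1$ and let \eqref{C} hold. Then \eqref{EVk} has at most one localized solution up to translation.
\end{proposition}
\begin{proof}
\step{Sliding and scaling} We translate two solutions so that $\{u_i>\theta\}=(0,L_i)$ with $L_1\leq L_2$. Since $u_2'(0)=-u_2'(L_2)=\int\rho_2\dd\nu>0$, there is $C\geq1$ with $u_1-\theta\leq C(u_2-\theta)$ on $(0,L_2)$. By Lemma \ref{Amp} and \eqref{C},
\[
t:=\sup_{(0,L_2)}\frac{S(u_1)}{S(u_2)}\leq C\,.
\]
Suppose that $t>1$. Then $\phi:=t\rho_2-\rho_1\geq0$. This is clear where $u_1\leq u_2$ or $u_1\leq\theta$, and elsewhere it follows from $h=SS'$ and $S'(u_1)\leq S'(u_2)$. Moreover, $\phi\not\equiv0$ because $(k*\phi)(0)=(t-1)\theta$. Lemma \ref{First} gives
\begin{equation}\label{comp}
H(u_1)\leq\tfrac t2\big(\cB[\rho_2,\rho_1]+\cB[\rho_1,\rho_2]\big)=t^2H(u_2)-\tfrac t2\big(\cB[\rho_2,\phi]+\cB[\phi,\rho_2]\big)\,.
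\end{equation}

\step{Strong positivity} The last bracket is continuous and positive on $(0,L_2)$. Indeed, $\rho_2>0$ there, $\phi>0$ on an open interval on at least one side of any given point, and $\nu$ charges all open intervals. For $\psi\in\{\phi,\rho_2\}$ and $x>0$ we have
\[
\cB[\rho_2,\psi](x)=\int_0^x\rho_2(y)\int_{x-y}^\infty\psi(y+s)\dd\nu(s)\dd y\,.
\]
As $x\searrow0$, the inner integral tends to $\int\psi\dd\nu>0$, uniformly in $y$. Hence $\cB[\rho_2,\phi]/\cB[\rho_2,\rho_2]$ has a positive limit at $0$. In the same way, $\cB[\phi,\rho_2]/\cB[\rho_2,\rho_2]$ has a positive limit at $L_2$. The bracket is therefore at least $cH(u_2)$ on $(0,L_2)$ for some $c>0$, and \eqref{comp} contradicts the definition of $t$.

\step{Conclusion} We have shown $t\leq1$ and thus $\rho_1\leq\rho_2$. Since $k>0$ and $(k*(\rho_2-\rho_1))(0)=\theta-\theta=0$, the two solutions coincide.
\end{proof}

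\section{Nonuniqueness for kernels with two scales}\label{sec:non}

\paragraph{Convex nonlinearities}
Let $h$ be convex. Then $g$ is concave and unbounded, and $g(\beta)/\beta$ decreases strictly from $\infty$ to $1/\Lambda$. The function $\Psi(\beta):=G(\beta)-\frac12\beta g(\beta)$ is convex and strictly increasing, with $\Psi(0)=0$. We write
\[
\cN(\rho):=\int\rho\,g(\rho)\,,\qquad\cI(\rho):=\langle\rho,k*\rho\rangle\,,\qquad\text{so that}\qquad\cE=\int\Psi(\rho)+\tfrac12(\cN-\cI)\,,
\]
and define
\[
E(h,k):=\inf\Big\{\int\Psi(\rho):\ \rho\geq0\text{ radially decreasing},\ 0<\cN(\rho)\leq\cI(\rho),\ \cN(\rho)<\infty\Big\}\,.
\]
The next lemma is an application of the classical Nehari method.

\begin{lemma}[ground states]\label{Ground}
If $h$ is convex and $K\Lambda>1$, then \eqref{EVk} has a localized solution with $\int\Psi(\rho)=E(h,k)<\infty$.
\end{lemma}
\begin{proof}
\step{Minimizer} The function $\beta\chi_L$ is a competitor if $g(\beta)<K\beta$ and $L$ is large. Fix $\eps>0$ with $g(\eps)\geq4K\eps$, and split $\rho=\rho_<+\rho_>$ according to whether $\rho\leq\eps$ or $\rho>\eps$. Since $\|k\|_2^2\leq Kk(0)$, we have
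\[
\cI(\rho)\leq2K\|\rho_<\|_2^2+2k(0)\|\rho_>\|_1^2\leq\tfrac12\cN(\rho)+2k(0)\|\rho_>\|_1^2\,.
\]
The norm $\|\rho_>\|_1$ is bounded by a multiple of $\int\Psi(\rho)$ and by a multiple of $\cN(\rho)$. Along a minimizing sequence, $\cN(\rho_n)$ is therefore bounded above and away from zero.

By Helly's theorem we may assume that $\rho_n\to\rho$ almost everywhere. The $\rho_n$ tend to zero at infinity uniformly in $n$, and we have $\beta=o(g(\beta))$ as $\beta\to0$ and $g(\infty)=\infty$. Hence $\min\{\rho_n,1\}$ converges in $L^2$ and $(\rho_n-1)_+$ converges in $L^1$, so that $\cI(\rho_n)\to\cI(\rho)>0$. By Fatou's lemma, $\rho$ is a minimizer. It satisfies $\cN(\rho)=\cI(\rho)$, since otherwise $t\rho$ with $t$ slightly below $1$ would do better.

\step{Equation} The function $t^{-1}\frac{\mathrm d}{\mathrm dt}\cE(t\rho)=t^{-2}(\cN-\cI)(t\rho)$ is strictly decreasing and vanishes at $t=1$. Thus $\cE(t\rho)\leq E(h,k)$ for all $t>0$. Put $u:=k*\rho$, which belongs to $L^2$, is continuous, and vanishes at infinity. Then $\hat\rho:=h(u)$ satisfies $\cN(\hat\rho)<\infty$. For $\rho_s:=\rho+s(\hat\rho-\rho)$ and $s\searrow0$, the intermediate value theorem provides $t_s\to1$ with $(\cN-\cI)(t_s\rho_s)=0$. Therefore
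\[
0\leq\cE(t_s\rho_s)-\cE(t_s\rho)\leq s\int\big(G(t_s\hat\rho)-G(t_s\rho)-t_s^2u(\hat\rho-\rho)\big)\dd x+O(s^2)\,.
\]
Dividing by $s$, letting $s\to0$, and using \eqref{Young} we obtain $\rho=\hat\rho$.
\end{proof}

\begin{proposition}[a wide and a narrow solution]\label{NonConvex}
Let $f$ be convex but not of the form \eqref{bil}, and let $\zeta=0$ or $d\leq2$. For every $\sigma>\zeta$ sufficiently close to $\zeta$, there is a smooth admissible kernel for which \eqref{EV} has two different centered localized solutions.
\end{proposition}
\begin{proof}
\step{The kernel} Since $f$ is not bilinear, there is $R>\theta$ with $0<\eta:=h'(R-)<\Lambda$. Let $\tilde h$ agree with $h$ on $[0,R]$ and continue with slope $\eta$, and put $\tilde f(r):=\zeta r+\tilde h(r)$. Fix $\omega\in(\zeta+\eta,\zeta+\Lambda)$. Let $b$ be the admissible multiple of $\exp(-\sqrt{1+|x|^2})$, which satisfies $|\nabla b|\leq b$. For $\zeta<\sigma<\zeta+\eta$ and $0<\delta\leq1$ we set
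\[
a:=\mu\,b_\delta+(1-\mu)\,b\,,\qquad b_\delta:=\delta^{-d}b(\cdot/\delta)\,,\qquad\mu:=\sigma/\omega\,.
\]

\step{The wide solution} Let $u$ be the solution provided by Lemma \ref{Ground} for $\tilde h$. It satisfies
\[
u=\omega^{-1}b_\delta*\tilde f(u)+\sigma^{-1}(1-\mu)\,b*\tilde f(u)\,.
\]
This gives $\|\nabla u\|_\infty\leq\omega^{-1}(\zeta+\eta)\|\nabla u\|_\infty+u(0)$, and hence
\begin{equation}\label{wide}
u(x)\geq u(0)\,(1-C|x|)
\end{equation}
with $C$ independent of $\sigma$ and $\delta$.

The function $a^{*n}*\chi_1*\chi_1$ has mass $|B_1|^2$, second moment $O(n)$, and its maximum at the origin. By Chebyshev's inequality this maximum is at least $c\,n^{-d/2}$. Since $\zeta=0$ or $d\leq2$, it follows that
\[
\cI(\chi_1)\geq c\sum_{n\geq1}\zeta^{n-1}\sigma^{-n}n^{-d/2}\to\infty\qquad\text{as }\sigma\searrow\zeta\,.
\]
Any given positive multiple of $\chi_1$ is thus eventually a competitor, so $E(\tilde h,k)\to0$ uniformly in $\delta$. By \eqref{wide}, the inequality $u(0)\geq R$ would bound $E(\tilde h,k)$ away from zero. For $\sigma$ close to $\zeta$ and all $\delta$ we therefore have $u<R$, and $u$ solves the original equation.

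Fix such a $\sigma$. The inequality $u(0)\leq Kh(u(0))$ bounds $u(0)$ away from $\theta$. Using \eqref{wide} once more we get $\int\Psi(h(u))\geq c_\sigma>0$ for all $\delta$.

\step{The narrow solution} By \eqref{defk} we have $k\geq\delta^{-d}k_0(\cdot/\delta)$, where $k_0:=\sum_n\zeta^{n-1}\omega^{-n}b^{*n}$ has integral $1/(\omega-\zeta)>1/\Lambda$. Rescaling the competitors gives $E(h,k)\leq\delta^dE(h,k_0)$, which is smaller than $c_\sigma$ for small $\delta$. The solution provided by Lemma \ref{Ground} for $h$ then differs from $u$.
\end{proof}

\paragraph{General nonlinearities in one space dimension}
If $f$ is not convex, the second solution need not be narrow. We use a sum of two exponential kernels, which turns \eqref{EV} into a Hamiltonian system, and find both solutions by shooting.

\begin{proposition}[necessity of the concavity condition]\label{Non1}
Let $d=1$ and suppose that \eqref{C} fails. Then there are $\sigma>\zeta$ and $\mu\in(0,1)$ such that \eqref{EV} with
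\[
a(x)=\frac\mu{2\delta}\,e^{-|x|/\delta}+\frac{1-\mu}2\,e^{-|x|}
\]
has two localized solutions with different maxima for all small $\delta>0$.
\end{proposition}
\begin{proof}
\step{Choice of $\sigma$} By the definition of $r_*$ there is a finite $R\leq r_*$ such that $S$ is not concave on $(\theta,R)$ and $S(r)/r<S(R)/R$ for $0<r<R$. By Sard's lemma we can choose a small regular value $\tau>0$ of $2H(r)/r^2$. Set
\[
\sigma:=\zeta+\tau\,,\qquad D(r):=2\int_0^rf-\sigma r^2=2H(r)-\tau r^2\,,\qquad T:=\sqrt{D_+}\,.
\]
Let $r_\tau$ be the first positive zero of $D$. Then $D<0$ on $(0,r_\tau)$, and $T$ has infinite slope at $r_\tau$. As $\tau\to0$ we have $r_\tau\to\theta$ and $T\to S$. So we may assume that $T$ is not concave on $[r_\tau,R]$ and that $T(r)/r<T(R)/R$ for $r<R$.

\step{Choice of $\mu$} The concave envelope of $T$ on $[r_\tau,R]$ provides an affine function $\ell\geq T$ and points $r_1<r_2<r_3$ with $\ell=T$ at $r_1$ and $r_3$ but $\ell(r_2)>T(r_2)$. The infinite slope implies $\ell(r_\tau)>T(r_\tau)$. Since $\ell(r_1)/r_1<\ell(R)/R$, we can write $\ell(r)=(r-y_*)/c_*$ with $y_*,c_*>0$. The function $r-c_*T(r)$ thus has the minimum value $y_*$, which is attained at $r_1$ and $r_3$ but not at $r_\tau$ or $r_2$. Moreover, $T\leq\ell(r_2)<T(r_3)$ on $[r_\tau,r_2]$. For $c$ slightly larger than $c_*$, the function
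\[
Q(r):=r-c\,T(r)\,,\qquad r_\tau\leq r\leq R\,,
\]
therefore satisfies
\[
0<Q(r_3)<Q_0:=\min_{[r_\tau,r_2]}Q<\min\{r_\tau,Q(r_2)\}\,.
\]
We define $\mu\in(0,1)$ by $\mu=c^2\sigma(1-\mu)$.

\step{Two shooting intervals} Where $Q<r_\tau$ we have $T>0$, so $Q$ is $C^1$ there with
\begin{equation}\label{Qprime}
c^{-1}T(r)\,Q'(r)=\sigma r+c^{-1}T(r)-f(r)\,.
\end{equation}
In particular, $f>\sigma r_\tau$ at the first minimizer of $Q$ in $[r_\tau,r_2]$. As $f$ is continuous and nondecreasing, there are regular values $y_\pm$ of $Q$ with $Q(r_3)<y_-<Q_0<y_+<\min\{r_\tau,Q(r_2)\}$ and
\begin{equation}\label{fbig}
f(r)>\sigma y_+\qquad\text{whenever }Q(r)\leq y_+\,.
\end{equation}
Let $[m_1,m_2]\subset(r_\tau,r_2)$ be the first component of $\{Q\leq y_+\}$. Let $m_4$ be the first point with $Q=y_-$, and let $m_3>r_2$ be the last point before $m_4$ with $Q=y_+$. Then $y_-\leq Q\leq y_+$ on the disjoint intervals $[m_1,m_2]$ and $[m_3,m_4]$. The derivative $Q'$ is negative at $m_1$, $m_3$, $m_4$ and positive at $m_2$. We show that each of the two intervals contains the maximum value of a localized solution.

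\step{The initial value problem} We put $f=0$ on $(-\infty,0)$, replace $f$ by $f(R)$ on $(R,\infty)$, and define $D=2\int_0^rf-\sigma r^2$ accordingly. For $m$ in one of the two intervals we consider
\[
\delta^2p''=p-f(u)\,,\qquad q''=q-f(u)\,,\qquad\sigma u=\mu p+(1-\mu)q
\]
with $p(0)=\sigma m+T(m)/c$, $q(0)=\sigma Q(m)$, and $p'(0)=q'(0)=0$. Then $u(0)=m$, and all solutions are global. By \eqref{fbig} we have $q''(0)<0$, and by \eqref{Qprime} the sign of $p''(0)$ is that of $Q'(m)$. Conservation of energy reads
\begin{equation}\label{energy}
\mu\delta^2p'^2+(1-\mu)q'^2=W:=\mu p^2+(1-\mu)q^2-2\sigma\int_0^uf=\frac\sigma{c^2}\Big(u-\frac q\sigma\Big)^2-\sigma D(u)\,.
\end{equation}
If $W=0$ and $0<u\leq R$, then $u\geq r_\tau$ and $\sigma Q(u)\leq q$. With \eqref{fbig} this gives the implication
\begin{equation}\label{norest}
W=0\,,\quad0<u\leq R\,,\quad q\leq\sigma y_+\qquad\Longrightarrow\qquad q<f(u)\,.
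\end{equation}
We distinguish two types of solutions.
\begin{itemize}
\item[(A)] For some $x>0$ we have $p>0>q'$ on $(0,x]$, and $p'(x)>0$ or $q(x)<0$.
\item[(B)] We have $p''(0)<0$, and for some $x>0$ we have $q>0>p'$ on $(0,x]$, and $q'(x)>0$ or $p(x)<0$.
\end{itemize}
The types exclude each other, and both are stable under locally $C^2$-small perturbations within the set of solutions.

\step{Solutions of neither type are localized} If $p''(0)>0$, the solution is of type (A). Let $p''(0)=0$, and let $[0,x_1]$ be the maximal interval on which $f(u)=f(m)$. On it, $p=f(m)$ and $q=f(m)+q''(0)\cosh x$, so $x_1<\infty$. Slightly beyond $x_1$ we have $q'<0$, $u'<0$, and $f(u)<f(m)$, and therefore
\[
p'(x)=\delta^{-2}\int_0^x\cosh\big(\tfrac{x-y}\delta\big)\big(f(m)-f(u(y))\big)\dd y>0\,.
\]
This is again type (A).

Now let $p''(0)<0$, and let $(0,x_0)$ be the maximal interval on which $p,q>0$ and $p',q'<0$. Suppose that $x_0<\infty$. If $p'(x_0)=0$, then
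\[
0<p(0)-p(x_0)=\delta^{-1}\int_0^{x_0}\sinh\big(\tfrac y\delta\big)\big(p(x_0)-f(u(y))\big)\dd y\,.
\]
Since $f(u)$ is decreasing, this forces $p(x_0)>f(u(x_0))\geq0$ and $p''(x_0)>0$. The same argument applies to $q$. By \eqref{energy} and \eqref{norest}, $p'$ and $q'$ cannot both vanish at $x_0$. Then \eqref{energy} shows that $p$ and $q$ cannot both vanish either. So exactly one of the alternatives ``$p'=0$ or $q=0$'' and ``$q'=0$ or $p=0$'' holds at $x_0$, and the zeros are simple. The solution is thus of type (A) or (B).

A solution of neither type therefore has $x_0=\infty$. It converges to a rest point with $p=q=f(u)$ and $W=0$, which is the origin by \eqref{norest}. After even reflection, $p$ and $q$ are bounded and hence equal to the convolutions of $f(u)$ with $\frac1{2\delta}e^{-|x|/\delta}$ and $\frac12e^{-|x|}$. So $u$ is a localized solution of \eqref{EV} with maximum $m\leq R$.

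\step{Types at the endpoints} Solutions with $m=m_2$ are of type (A). Let $m\in\{m_1,m_3,m_4\}$, and consider any sequence of solutions with $\delta\to0$. In the variable $s=x/\delta$, a subsequence converges in $C^2_{\rm loc}$ to a limit with
\[
q\equiv\sigma Q(m)\,,\qquad p_{ss}=p-f(u)\,,\qquad\mu p_s^2=W\,,\qquad p_{ss}(0)<0\,.
\]
Because $0<Q(m)<r_\tau$, the zeros of $W$ with $q=\sigma Q(m)$ and $u<m$ are exactly the points $u\in[r_\tau,m)$ with $Q(u)=Q(m)$.

For $m=m_1$ and $m=m_4$ there is no such point. Hence $p_s<0$ for all $s>0$, and $p$ becomes negative. All solutions with these data are thus of type (B) if $\delta$ is small.

For $m=m_3$ there is a largest such point $m'$, and $Q'(m')>0$. The limit reaches $u=m'$ at a finite value of $s$, where $p_s=0$ and, by \eqref{Qprime}, $p_{ss}>0$. Up to and slightly beyond this value we have $p>0$ and, by \eqref{fbig}, $f(u)>q$. For small $\delta$ we therefore have $p>0$ and $q''<0$ until $p'$ has become positive, which is type (A).

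\step{Conclusion} We use the Kneser-Hukuhara theorem, see \cite{Aro}: for a continuous vector field of at most linear growth, the solutions of an initial value problem on a compact interval form a compact connected set in the uniform topology. This set depends upper semicontinuously on the data, so the union over $m\in[m_1,m_2]$ is also compact and connected. If all solutions were of type (A) or (B), then by compactness their type would be decided on a common bounded interval. The two types would split a connected set into two nonempty open parts, which is impossible. Hence some solution with $m\in[m_1,m_2]$ is of neither type, and the same holds for $[m_3,m_4]$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{Main}]
Part 4 follows from Propositions \ref{Shape} and \ref{Exist}, and part 3 from Propositions \ref{Uni1} and \ref{Non1}. Since the concavity of $h$ implies \eqref{C}, part 1 follows from Propositions \ref{Shape}, \ref{UniD}, and \ref{Uni1}. Part 2 follows from part 1 and Proposition \ref{NonConvex}.
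\end{proof}

\end{document}
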